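\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Cp}{Cap}

\title{Optimal heat kernel bounds for a resistance form with non-uniform volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best possible heat kernel bounds for a local resistance form whose balls of radius $r$ have measure between $V_l(r)$ and $V_u(r)$. Croydon proved an on-diagonal lower bound in this setting in which a large power of $V_l/V_u$ is lost. We show that every power greater than one suffices, that the first power does not, and we identify the exact correction. We prove that a lower volume bound alone, with no doubling assumption, implies a sub-Gaussian upper bound with no correction at all. Under the chaining condition, we also find the optimal off-diagonal lower bound. Each bound is attained, up to constants, on a dendrite. The main tool is a cut-off inequality with an absolute constant, which holds for every regular resistance form and is derived from Foster's network theorem.
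\end{abstract}

\section{Introduction}

We first fix the setting, for which \cite{Kigami} is a general reference. Let $(\cE,\cF')$ be a regular resistance form on a set $X$ with more than one point, and let $R$ be its resistance metric. Thus $R(x,y)$ is the least constant such that
\begin{equation}\label{resistance}
|f(x)-f(y)|^2\leq R(x,y)\cE(f,f),\qquad\forall f\in\cF'.
\end{equation}
We suppose that the form is local, meaning that $\cE(f,f')=0$ when the supports of $f$ and $f'$ are a positive distance apart. We also suppose that $(X,R)$ is connected and, as is customary, that its closed bounded sets are compact. Its diameter is $R_X\in(0,\infty]$. Let $\mu$ be a Radon measure of full support, and let $\cF$ be the closure of the compactly supported elements of $\cF'$ with respect to $\cE(f,f)+\int f^2d\mu$. Then $(\cE,\cF)$ is a strongly local, regular Dirichlet form on $L^2(X,\mu)$, points have positive capacity, and the associated diffusion $(X_t)_{t\geq0}$ has a jointly continuous heat kernel $p_t(x,y)$; see \cite{Kigami}, Sections 9 and 10. Following \cite{Croydon}, we write $B(x,r)$ for the connected component of $\{y:R(x,y)<r\}$ that contains $x$, and set $V(x,r):=\mu(B(x,r))$. Our proofs apply equally if $B(x,r)$ is taken to be the whole ball.

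Suppose that $V(x,r)$ is comparable, uniformly in $x$, to a doubling function $V(r)$, and put $h(r):=rV(r)$. Kumagai, \cite{Kumagai}, showed that $p_t(x,x)$ is then comparable to $h^{-1}(t)/t$, and obtained sub-Gaussian off-diagonal bounds. Random fractals typically violate this hypothesis; see \cite{HamKum} and the survey \cite{ACK}. To cover them, Croydon, \cite{Croydon}, assumed only that $V(x,r)$ lies between $V_l(r)=f_l(r)V(r)$ and $V_u(r)=f_u(r)V(r)$, where $f_l\leq 1\leq f_u$ satisfy certain smallness and concavity conditions. With $g:=V_l/V_u$ and $h_l(r):=rV_l(r)$, his Theorem 1 reads
\begin{equation}\label{old}
c_1\frac{h^{-1}(t)}{t}g(h^{-1}(t))^{\theta_1}\leq p_t(x,x)\leq c_2\frac{h_l^{-1}(t)}{t}.
\end{equation}
Here $\theta_1$ is larger than $(3+2\beta_u)(2+\beta_u)$, where $\beta_u$ is the doubling exponent of $V$. His Theorem 3 gives off-diagonal bounds, in which further powers of $g$ are lost inside the exponential. He observed that the lower bound is weaker than the one proved by Hambly, \cite{Hambly}, for random recursive gaskets.

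The aim of this article is to find the optimal form of all these estimates. We show that (\ref{old}) holds for every $\theta_1>1$ and can fail for $\theta_1=1$. The exact lower bound is
\begin{equation}\label{new}
p_t(x,x)\geq \frac{c_1}{V_u(r)},\qquad\mbox{where}\quad t=rV_l\left(\frac{r}{\ln(e/g(r))}\right).
\end{equation}
Off the diagonal, we show that the upper bound for a space with uniform volume growth $V_l$ holds as soon as $V(x,r)\geq V_l(r)$, however large some balls may be. We also obtain the optimal off-diagonal lower bound, in which the geometric mean of $V_l$ and $V_u$ appears. The smallness and concavity conditions are not needed for any of this.

Related work has proceeded in two directions. For volume doubling measures there is a detailed theory, including \cite{Kigami} and the chain metric estimates of Grigor'yan and Telcs, \cite{GT}. Without doubling, on-diagonal lower bounds are usually obtained by comparing upper and lower bounds for mean exit times, as in \cite{KM}, \cite{CHK} and the recent article \cite{FHK}. This costs powers of a volume ratio. It also requires a lower bound for the resistance from a point to the complement of a ball, and that resistance can be much smaller than the radius.

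We avoid both losses by working in a Hilbert space. Foster's theorem, \cite{Foster}, says that in any finite network the sum over edges of conductance times effective resistance is one less than the number of vertices. Subtracting from this the analogous identity for a network with killing, and applying a capacitary inequality of Maz'ya type, we obtain a cut-off inequality with an absolute constant (Proposition \ref{cutoff}). It plays the part of the cut-off Sobolev inequality of Barlow and Bass, \cite{BB}. That such inequalities yield $L^2$ off-diagonal decay is familiar from Andres and Barlow, \cite{AB}. Eriksson-Bique, \cite{EB}, has recently derived them from Poincar\'e and capacity bounds by interpolating between functions with controlled energy, but his argument assumes volume doubling. Our passage from $L^2$ decay to (\ref{new}) follows the idea behind the bound $p_t(x,x)\geq c/V(x,\sqrt{Ct\ln t})$ of Coulhon and Grigor'yan, \cite{CG}, for manifolds of polynomial growth.

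Section \ref{framework} sets out the volume hypotheses, and the results are stated in Sections \ref{ondiagstate} and \ref{offdiagstate}. Section \ref{resolvent} contains the cut-off inequality and its consequences for the resolvent. The heat kernel bounds are proved in Sections \ref{ondiagsec} and \ref{offdiagsec}, and their optimality in Section \ref{extremal}. Section \ref{examples} specialises to polynomial and logarithmic corrections. Constants $c_i$ are positive and finite, are numbered afresh in each statement and proof, and depend only on the constants in whichever of the conditions (i), (iv) and $(CC)$ below are in force. We write $\asymp$ for comparability up to such constants.

\section{Volume fluctuations}\label{framework}

Let $V_l$ be an increasing homeomorphism of $[0,\infty)$, and set $h_l(r):=rV_l(r)$ and $t_0:=h_l(R_X)\in(0,\infty]$. The volume bounds that we consider are
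\begin{align}
V(x,r)&\geq V_l(r),\qquad\forall x\in X,\ r\in(0,R_X),\label{vl}\\
V(x,r)&\leq V_u(r),\qquad\forall x\in X,\ r>0.\label{vu}
\end{align}
For lower bounds on the heat kernel we assume the following.
\begin{itemize}
\item[(i)] $V_l(\Lambda r)\leq C_d\Lambda^\beta V_l(r)$ for all $\Lambda\geq1$ and $r>0$.
\item[(ii)] $g:=V_l/V_u$ is continuous and non-decreasing on $(0,\infty)$, with values in $(0,1]$.
\end{itemize}
These conditions cover the situation of \cite{Croydon}; see Lemmas 7 and 8 there. Continuity can be arranged by averaging over $[r/2,r]$. If $R_X<\infty$, then $\mu(X)<\infty$, so extending (\ref{vu}) to $r\geq R_X$ costs only a constant factor. Note that (i) and (ii) give
\begin{equation}\label{ratio}
\frac{V_u(r')}{V_u(r)}\leq\frac{V_l(r')}{V_l(r)}\leq C_d\left(\frac{r'}{r}\right)^\beta,\qquad 0<r\leq r'.
\end{equation}
We define
\[L(r):=\ln(e/g(r)),\qquad \psi(r):=rV_l(r/L(r)).\]
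The function $\psi$ is an increasing homeomorphism of $(0,\infty)$. It satisfies $\psi\leq h_l$, and $\psi(\Lambda r)\geq\Lambda\psi(r)$ for $\Lambda\geq1$.

Two more conditions are used, only in the construction of examples.
\begin{itemize}
\item[(iii)] $V_l(r)/r$ is non-decreasing.
\item[(iv)] $V_u(r)\leq C_a(r/r')^{\beta'}V_u(r')$ for all $0<r\leq r'$, where $\beta'>0$.
\end{itemize}
The first is natural since, by connectedness, a ball of radius $r<R_X$ contains at least of order $r/s$ disjoint balls of radius $s\leq r$. The second is an anti-doubling condition.

By a \emph{dendrite} we mean a compact real tree with a finite measure of full support. Its path metric is the resistance metric of a local, regular resistance form, and the energy is additive over subtrees that meet in single points; see \cite{Kigamidendrite}. We call a dendrite \emph{admissible} if its diameter is at least one and it satisfies (\ref{vl}) and (\ref{vu}) with $c_1V_l$ and $c_2V_u$ in place of $V_l$ and $V_u$.

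\section{Statement of on-diagonal results}\label{ondiagstate}

Our first result replaces (\ref{old}). Its upper bound is that of \cite{Croydon}, and is included for comparison.

\begin{thm}\label{ondiag}
Assume (\ref{vl}), (\ref{vu}), (i) and (ii). There exist constants $c_1,c_2$ such that, for all $x\in X$ and $t\in(0,t_0)$,
\[c_1\frac{h_l^{-1}(t)}{t}\,\frac{g(h_l^{-1}(t))}{L(h_l^{-1}(t))^{\beta}}\leq\frac{c_2}{V_u(\psi^{-1}(t))}\leq p_t(x,x)\leq\frac{2h_l^{-1}(t)}{t}.\]
\end{thm}

\begin{rem}
We have $h^{-1}\leq h_l^{-1}$, and $g^\varepsilon L^\beta$ is bounded for each $\varepsilon>0$. Hence (\ref{old}) holds for every $\theta_1>1$.
\end{rem}

The lower bound comes from the following local estimate, which needs none of the hypotheses of Section \ref{framework}.

\begin{thm}\label{localthm}
Let $x\in X$, $0<s\leq r$ and $v>0$. Suppose that $V(z,s)\geq v$ for all $z\in B(x,r)$, and that $r\geq1000\,s\ln(eV(x,r)/v)$. Then
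\[p_t(x,x)\geq\frac{1}{4V(x,r)},\qquad\forall t\leq\frac{rv}{1000}.\]
\end{thm}

The next result shows that the bound involving $\psi$ cannot be improved, whichever functions $V_l$ and $V_u$ satisfying (i)--(iv) are prescribed.

\begin{thm}\label{onsharp}
Assume (i)--(iv). There exist an admissible dendrite and constants $c_1,c_2$ such that
\[\inf_{x\in X}\sup_{y\in X}p_t(x,y)\leq\frac{c_1}{V_u(\psi^{-1}(t))},\qquad\forall t\in(0,c_2).\]
In particular, on this dendrite $\inf_xp_t(x,x)\asymp1/V_u(\psi^{-1}(t))$ for small $t$.
\end{thm}

\section{Statement of off-diagonal results}\label{offdiagstate}

Let $N_\varepsilon(x,y)$ be the least $n\geq0$ for which there are points $x=x_0,\dots,x_n=y$ with $R(x_{i-1},x_i)<\varepsilon$ for each $i$. It is finite by connectedness, and is at least $R(x,y)/\varepsilon$.

\begin{thm}\label{upper}
Assume only (\ref{vl}). For all $x,y\in X$, $t\in(0,t_0)$ and $0<s\leq h_l^{-1}(t)$,
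\begin{equation}\label{chainupper}
p_t(x,y)\leq\frac{3h_l^{-1}(t)}{t}\exp\left(\frac{t}{h_l(s)}-\frac{N_{12s}(x,y)}{18}\right).
\end{equation}
In particular, if $R:=R(x,y)>0$, then
\begin{equation}\label{plainupper}
p_t(x,y)\leq\frac{6h_l^{-1}(t)}{t}\exp\left(-\frac{R}{432\,V_l^{-1}(432t/R)}\right).
\end{equation}
\end{thm}

For the lower bound we assume, as in \cite{Croydon}, the chaining condition $(CC)$: for some $C_0$, any $x,y\in X$ can be joined, for every $n\geq1$, by a chain of $n$ steps of size at most $C_0R(x,y)/n$. For $R,s>0$, put
\[W(R,s):=\inf_{\rho\geq s}\left(1+\frac R\rho\right)V_u(\rho).\]
This is continuous and non-decreasing in $s$, and is at least $V_l(s)$. We may therefore define
\begin{equation}\label{Phi}
\Phi(R,t):=\frac{t}{h_l(s)},\qquad\mbox{where $s$ is the unique solution of}\quad R\,h_l(s)W(R,s)=t^2.
\end{equation}

\begin{thm}\label{lower}
Assume (\ref{vl}), (\ref{vu}), (i), (ii) and $(CC)$. There exist constants $c_1,c_2$ such that, for all $x\neq y$ and $t\in(0,t_0)$, with $R:=R(x,y)$,
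\[p_t(x,y)\geq c_1\min\left\{\frac{1}{V_u(\psi^{-1}(t))},\ \frac{e^{-c_2\Phi(R,t)}}{V_u(h_l^{-1}(t))}\right\}.\]
\end{thm}

\begin{rem}
If $V_u(r)/r$ is non-decreasing, the equation for $s$ is $R(R+s)V_l(s)V_u(s)=t^2$. When also $s\leq R$, this gives
\[\sqrt{V_l(s)V_u(s)}\asymp\frac tR,\qquad\Phi(R,t)\asymp\frac Rs\,g(s)^{-1/2}.\]
\end{rem}

Both theorems are optimal up to the values of the constants, in the prefactor and the exponent simultaneously.

\begin{thm}\label{offsharp}
Assume (i)--(iv). There exist constants $c_1,\dots,c_5$ with the following properties.

(a) There is an admissible dendrite on which, for all $x\neq y$ and $t\in(0,c_1)$, with $R:=R(x,y)$,
\[p_t(x,y)\geq c_2\frac{h_l^{-1}(t)}{t}\exp\left(-\frac{c_3R}{V_l^{-1}(432t/R)}\right).\]

(b) For every $R\in(0,1/2]$ and $t\in(0,c_1)$, there is an admissible dendrite containing points $x,y$ with $R(x,y)=R$ and
\[p_t(x,y)\leq c_4\min\left\{\frac{1}{V_u(\psi^{-1}(t))},\ \frac{e^{-c_5\Phi(R,t)}}{V_u(h_l^{-1}(t))}\right\}.\]
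\end{thm}

\begin{rem}
Dendrites satisfy $(CC)$ with $C_0=1$. In (b) the dendrite depends on $R$ and $t$, but none of the constants do, including those in its volume bounds. Optimality here refers to the class of all spaces with the given volume bounds; a particular space may satisfy better estimates.
\end{rem}

\section{Estimates for the resolvent density}\label{resolvent}

No volume hypothesis is made in this section. Fix $\lambda>0$. We use Hilbert spaces $\cH$ with inner product
\[\langle f,f'\rangle:=\cE(f,f')+\int ff'd\nu\]
and norm $\|\cdot\|$, in two cases. In the \emph{global case}, $\cH=\cF$ and $\nu=\lambda\mu$. In the \emph{restricted case}, $\cH=\cF'$ and $\nu=\lambda\mu|_O$ for a non-empty bounded open set $O$. In both cases normal contractions operate on $\cH$, and
\begin{equation}\label{ideal}
(f-w)^+\in\cH,\qquad\mbox{whenever }f\in\cH,\ 0\leq w\in\cF'.
\end{equation}
To check this in the global case, approximate $f$ by compactly supported $f_n$. The functions $(f_n-w)^+$ are compactly supported, are bounded in $\cH$, and converge to $(f-w)^+$ in $L^2$.

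Averaging (\ref{resistance}) over $y\in B(x,s)$ gives
\[|f(x)|\leq (s\cE(f,f))^{1/2}+\left(\frac{1}{\nu(B(x,s))}\int f^2d\nu\right)^{1/2}.\]
Hence $\cH$ has a reproducing kernel $u(x,y)=u_x(y)$, and
\begin{equation}\label{udiag}
u(x,x)\leq s+\nu(B(x,s))^{-1}.
\end{equation}
The function $u_x/u(x,x)$ has least norm among those equal to one at $x$, so truncation shows that $0\leq u(x,y)\leq u(x,x)$. Also, by (\ref{resistance}),
\begin{equation}\label{Rnu}
R_\nu(x,y):=u(x,x)+u(y,y)-2u(x,y)=\sup_{\|f\|=1}|f(x)-f(y)|^2\leq R(x,y).
\end{equation}
We set $\Cp(A):=\inf\{\|f\|^2:f\geq1\mbox{ on }A\}$, which is monotone and subadditive. In the global case $u$ is the resolvent density $\int_0^\infty e^{-\lambda t}p_t\,dt$, and we write $u^\lambda$ and $\Cp_\lambda$ when the parameter needs to be shown.

For a non-empty finite set $S$, let $Q_S(f)$ be the least squared norm of an element of $\cH$ that agrees with $f$ on $S$. This form is Markovian, so
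\[Q_S(f)=\sum_{\{a,b\}\subseteq S}c^S_{ab}(f(a)-f(b))^2+\sum_{a\in S}\kappa^S_af(a)^2\]
with non-negative coefficients. Its matrix is the inverse of $(u(a,b))_{a,b\in S}$. In particular, $\sum_a\kappa_a^Su_a$ equals one on $S$, and $\Cp(S)=\sum_a\kappa^S_a$. Removing a point $z$ from $S$ adds $c^S_{az}c^S_{bz}/(\kappa^S_z+\sum_wc^S_{zw})$ to $c^S_{ab}$. Therefore
\begin{equation}\label{mono}
c^S_{ab}\leq c^{S'}_{ab},\qquad a,b\in S'\subseteq S.
\end{equation}

\begin{lem}\label{foster}
For every non-empty finite set $S$,
\begin{align}
\sum_{\{a,b\}\subseteq S}c^S_{ab}R_\nu(a,b)+\sum_{a\in S}\kappa^S_au(a,a)&=|S|,\label{f1}\\
\sum_{\{a,b\}\subseteq S}c^S_{ab}R(a,b)&\leq|S|-1.\label{f2}
\end{align}
\end{lem}
\begin{proof}
The left-hand side of (\ref{f1}) is the trace of the product of the matrix of $Q_S$ with its inverse.

The trace of $(\cE,\cF')$ on $S$ is a connected network, with conductances $c^0_{ab}$ say, whose effective resistances are given by $R$. Foster's theorem states that $\sum c^0_{ab}R(a,b)=|S|-1$. So for (\ref{f2}) it is enough to show that
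\begin{equation}\label{compare}
c^S_{ab}\leq c^0_{ab}.
\end{equation}
Let $k_a\in\cF'$ and $e_a\in\cH$ be the extensions of $1_{\{a\}}$ from $S$ that minimise $\cE$ and $\|\cdot\|$ respectively. Both are non-negative. By (\ref{ideal}), $f:=(e_a-k_a)^+$ lies in $\cH$, and it vanishes on $S$. Thus
\[\cE(f,f)\leq\cE(e_a-k_a,f)=-\int e_af\,d\nu\leq0,\]
which forces $f=0$. Hence $w:=k_a-e_a$ is non-negative and vanishes on $S$. For $\varepsilon>0$, the function $(e_b-\varepsilon w)^+\in\cH$ agrees with $e_b$ on $S$ and lies between $0$ and $e_b$. The minimality of $e_b$ gives $\cE(e_b,e_b)\leq\cE(e_b-\varepsilon w,e_b-\varepsilon w)$, and so $\cE(w,e_b)\leq0$. For $a\neq b$ we conclude that
\[-c^0_{ab}=\cE(k_a,k_b)=\cE(k_a,e_b)\leq\cE(e_a,e_b)\leq\langle e_a,e_b\rangle=-c^S_{ab}.\qedhere\]
\end{proof}

The next lemma is a finite version of Maz'ya's capacitary inequality; see \cite{FOT}, Section 2.4, for general Dirichlet forms. We include the short proof.

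\begin{lem}\label{mazya}
Let $S$ be finite, $f\in\cH$ and $S_\tau:=\{a\in S:|f(a)|\geq\tau\}$. Then
\[I:=\int_0^\infty2\tau\Cp(S_\tau)d\tau\leq4\|f\|^2.\]
\end{lem}
\begin{proof}
Put $\phi_\tau:=\sum_{a\in S_\tau}\kappa_a^{S_\tau}u_a$ and $\phi:=\int_0^\infty\phi_\tau d\tau$. Since $\langle\phi_\tau,\phi_{\tau'}\rangle=\Cp(S_{\tau\vee\tau'})$, we have $\|\phi\|^2=I<\infty$. Since $\langle|f|,\phi_\tau\rangle\geq\tau\Cp(S_\tau)$, we have $I/2\leq\langle|f|,\phi\rangle\leq\|f\|I^{1/2}$.
\end{proof}

We can now prove the cut-off inequality. Locality plays no part in it.

\begin{propn}\label{cutoff}
Let $s>0$ and $A,A'\subseteq X$. Suppose that $u(z,z)\leq2s$ for $z\in A\cup A'$, and that $R(a,b)\geq12s$ for $a\in A$, $b\in A'$. Then for every $f\in\cH$ there exists $\tilde f\in\cH$ such that
\[\tilde f=f\mbox{ on }A,\qquad\tilde f=0\mbox{ on }A',\qquad\|\tilde f\|^2\leq5\|f\|^2.\]
\end{propn}
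\begin{proof}
We may assume that both sets are non-empty. Suppose first that they are finite, and let $S:=A\cup A'$. For a non-empty $S'\subseteq S$, subtracting (\ref{f1}) from (\ref{f2}) gives
\[\sum_{\{a,b\}\subseteq S'}c^{S'}_{ab}\left(R(a,b)-R_\nu(a,b)\right)\leq\sum_{a\in S'}\kappa_a^{S'}u(a,a)\leq2s\Cp(S').\]
Every term on the left is non-negative, by (\ref{Rnu}). If $a\in A$ and $b\in A'$, then $R_\nu(a,b)\leq4s$, so the bracket is at least $8s$. Using (\ref{mono}), we obtain
\[\sum_{a\in A\cap S',\,b\in A'\cap S'}c^S_{ab}\leq\frac14\Cp(S').\]
Take $S'=S_\tau$ and integrate against $2\tau d\tau$. With $m_{ab}:=|f(a)|\wedge|f(b)|$, Lemma \ref{mazya} yields
\[\sum_{a\in A,\,b\in A'}c^S_{ab}m_{ab}^2\leq\|f\|^2.\]
Now $|f(a)f(b)|\leq m_{ab}^2+m_{ab}|f(a)-f(b)|$ and $Q_S(f)\leq\|f\|^2$. By Cauchy--Schwarz, it follows that $\sum_{a\in A,b\in A'}c^S_{ab}|f(a)f(b)|\leq2\|f\|^2$. Hence
\[Q_S(f1_A)+Q_S(f1_{A'})=Q_S(f)+2\sum_{a\in A,\,b\in A'}c^S_{ab}f(a)f(b)\leq5\|f\|^2,\]
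and we take $\tilde f$ to be the minimal extension of $f1_A$ from $S$.

In general, apply this to increasing sequences of finite sets whose unions are dense in $A$ and $A'$, and take a weak limit along a subsequence. The limit has the required values, because weak convergence in $\cH$ implies pointwise convergence and the elements of $\cH$ are continuous.
\end{proof}

From now on we are in the global case, unless otherwise stated. Let $T_A$ be the exit time from $A$, and $\sigma_A$ the first entry time into $A$. For closed $A$, let $\cH_A$ be the closed span of $\{u_a:a\in A\}$, and let $\Pi_A$ be the orthogonal projection onto it. The orthogonal complement of $\cH_A$ consists of the functions that vanish on $A$. By \cite{FOT}, Theorem 4.3.1,
\begin{equation}\label{hitting}
\Pi_Af(x)=E^x\left[e^{-\lambda\sigma_A}f(X_{\sigma_A})\right],\qquad f\in\cF.
\end{equation}
This holds for every $x$, because points have positive capacity. By strong locality, the process has continuous paths and is not killed inside $X$ (\cite{FOT}, Theorem 4.5.3).

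One consequence is that components of open sets are open. Indeed, let $O$ be open and $x\in O$, and choose $f\in\cF$ with $f(x)=1$ and $f=0$ off $O$. The continuous function $\Pi_{\{x\}\cup O^c}f$ is positive near $x$, so by (\ref{hitting}) all nearby points are joined to $x$ by a path in $O$. In particular, $B(x,r)$ is open, and $R(x,\cdot)=r$ on its boundary.

\begin{lem}\label{decay}
Let $U_1\subseteq\dots\subseteq U_n$ be open sets containing $x$, and put $A_0:=\{x\}$ and $A_j:=\partial U_j$. Suppose that $u(z,z)\leq2s$ on $\bigcup_jA_j$, and that $R(a,b)\geq12s$ whenever $a\in A_j$ and $b\in A_{j+1}$. Then
\[\|\Pi_{U_n^c}u_x\|\leq q^nu(x,x)^{1/2},\qquad\mbox{where }q:=2/\sqrt5<e^{-1/9}.\]
\end{lem}
\begin{proof}
Set $\phi_0:=u_x$ and $\phi_j:=\Pi_{U_j^c}u_x$. If $j\geq1$ and $f$ vanishes on $A_j$, then $\langle\phi_j,f\rangle=\Pi_{U_j^c}f(x)=0$, by (\ref{hitting}) and the continuity of paths. Thus $\phi_j\in\cH_{A_j}$ for all $j\geq0$. Apply Proposition \ref{cutoff} to $\phi_j$, with $A=A_j$ and $A'=A_{j+1}$. The resulting function $\tilde\phi_j$ satisfies
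\[\|\phi_j\|^2=\langle\phi_j-\phi_{j+1},\tilde\phi_j\rangle\leq\sqrt5\,\|\phi_j-\phi_{j+1}\|\,\|\phi_j\|.\]
As $\phi_{j+1}=\Pi_{U_{j+1}^c}\phi_j$, we deduce that $\|\phi_{j+1}\|^2=\|\phi_j\|^2-\|\phi_j-\phi_{j+1}\|^2\leq\frac45\|\phi_j\|^2$.
\end{proof}

The restricted case of Proposition \ref{cutoff} is used to bound the capacity of a ball.

\begin{lem}\label{capacity}
Let $r,s,v>0$, suppose that $V(z,s)\geq v$ for all $z\in B(x,r+13s)$, and let $\lambda=1/(sv)$. There exists $F\in\cF$ with $F=1$ on $\overline{B(x,r)}$ and $\|F\|^2\leq20\lambda V(x,r+13s)$.
\end{lem}
\begin{proof}
Let $O:=B(x,r+13s)$ and $U:=B(x,r+12s)$. If $z\in\overline U$, then $\overline U\cup B(z,s)$ is connected, and so is contained in $O$. By (\ref{udiag}), the kernel of the restricted case is therefore at most $2s$ at $(z,z)$. Apply Proposition \ref{cutoff} in that case to the constant function $1$, with $A=\overline{B(x,r)}$ and $A'=\partial U$. After truncation, we get $\tilde f\in\cF'$ with values in $[0,1]$, equal to one on $A$ and zero on $\partial U$, such that
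\[\cE(\tilde f,\tilde f)+\lambda\int_O\tilde f^2d\mu\leq5\lambda\mu(O).\]
Put $f:=(2\tilde f-1)^+$ and $F:=f1_U$. The set $K:=\{\tilde f\geq1/2\}\cap\overline U$ is a compact subset of $U$. By regularity, there exists a non-negative $\chi\in\cF'$ equal to one on $K$ and zero off $U$. Then $F=f\wedge\chi\in\cF$. The supports of $F$ and $f-F$ lie in $K$ and $U^c$ respectively, so locality gives $\cE(F,F)\leq\cE(f,f)\leq4\cE(\tilde f,\tilde f)$. Since $0\leq F\leq\tilde f1_O$, the result follows.
\end{proof}

The last lemma of this section converts resolvent bounds into heat kernel bounds.

\begin{lem}\label{convert}
Let $\lambda,t>0$ and $m:=(u^{1/t}(x,x)u^{1/t}(y,y))^{1/2}$. Then
\[p_t(x,y)\leq\frac mt,\qquad p_t(x,y)\leq\frac{e^{\lambda t}}{t}\left(2m\,u^\lambda(x,y)\right)^{1/2}.\]
\end{lem}
\begin{proof}
Let $\mathcal{L}$ be the generator. For the inner product with parameter $1/t$, we have $p_\tau(x,y)=\langle(t^{-1}-\mathcal{L})e^{\tau\mathcal{L}}u^{1/t}_x,u^{1/t}_y\rangle$. Both $(1+\xi)e^{-\xi}$ and $\xi(1+\xi)e^{-\xi}$ are at most one for $\xi\geq0$. So the spectral theorem gives $p_\tau(x,y)\leq m/t$ and $|\partial_\tau p_\tau(x,y)|\leq m/t^2$ for $\tau\geq t$. Writing $a:=p_t(x,y)$, we have $at^2/m\leq t$, and hence
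\[u^\lambda(x,y)\geq e^{-2\lambda t}\int_0^{at^2/m}\left(a-\frac{m\tau}{t^2}\right)d\tau=e^{-2\lambda t}\frac{a^2t^2}{2m}.\qedhere\]
\end{proof}

\section{Proof of on-diagonal heat kernel bounds}\label{ondiagsec}

We begin with an exit time estimate. The volume of the large ball enters only the prefactor, and not the rate of decay. This is why just its logarithm appears in the hypothesis of Theorem \ref{localthm}.

\begin{propn}\label{exit}
Under the hypotheses of Lemma \ref{capacity}, we have $u^\lambda(x,x)\leq2s$ and, for all $t>0$,
\[P^x(T_{B(x,r)}\leq t)\leq5\left(\lambda u^\lambda(x,x)V(x,r+13s)\right)^{1/2}\exp\left(\lambda t-\frac{r}{108s}\right).\]
\end{propn}
\begin{proof}
By (\ref{udiag}), $u(z,z)\leq2s$ on $B(x,r+13s)$. Let $B:=B(x,r)$ and $n:=\lfloor r/(12s)\rfloor$. Lemma \ref{decay}, applied to $U_j=B(x,12js)$, shows that $\|\Pi_{B^c}u_x\|\leq q^nu(x,x)^{1/2}$; for $n=0$ this is trivial. The function $F$ of Lemma \ref{capacity} equals one on $\partial B$. So, by (\ref{hitting}),
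\[E^xe^{-\lambda T_B}=\Pi_{B^c}F(x)=\langle\Pi_{B^c}u_x,F\rangle\leq q^n\left(20\lambda u(x,x)V(x,r+13s)\right)^{1/2}.\]
Since $\sqrt{20}\,q^n=5q^{n+1}\leq5e^{-r/(108s)}$, Markov's inequality completes the proof.
\end{proof}

We combine this with the usual Cauchy--Schwarz argument, which gives
\begin{equation}\label{cs}
P^x(T_{B(x,r)}>t)^2\leq\left(\int_{B(x,r)}p_t(x,z)\mu(dz)\right)^2\leq V(x,r)p_{2t}(x,x)\leq V(x,r)p_t(x,x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{localthm}]
As $V(x,r)\geq v$, we have $r\geq1000s$, and so $r/2+13s\leq r$. Proposition \ref{exit}, applied with radius $r/2$, gives
\begin{align*}
P^x(T_{B(x,r)}\leq t)&\leq8\exp\left(\frac12\ln\frac{V(x,r)}{v}+\frac{t}{sv}-\frac{r}{216s}\right)\\
&\leq8\exp\left(\left(\frac{3}{2000}-\frac1{216}\right)\frac rs\right)\leq8e^{-3}<\frac12.
\end{align*}
Now apply (\ref{cs}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ondiag}]
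By (\ref{udiag}) and (\ref{vl}),
\begin{equation}\label{u2s}
u^{1/h_l(s)}(z,z)\leq2s,\qquad\forall z\in X,\ s\in(0,R_X).
\end{equation}
With $s=h_l^{-1}(t)$, this and Lemma \ref{convert} give the upper bound.

For the lower bound, let $\rho:=\psi^{-1}(t)$, $L:=L(\rho)$, $s:=\rho/L$ and $v:=V_l(s)$. Then $t=\rho v\geq h_l(s)$, so $s<R_X$. If $K\geq1$ and $r:=K\rho$, then (\ref{vu}), (i) and (ii) imply that
\[\ln\frac{eV(x,r)}{v}\leq\ln\frac{eC_d(KL)^\beta}{g(\rho)}\leq(1+\beta+\ln C_d+\beta\ln K)L.\]
Fix $K\geq1000$ so large that the last bracket is at most $K/1000$. Since $r/s=KL$, Theorem \ref{localthm} applies. Together with (\ref{ratio}), it gives
\[p_t(x,x)\geq\frac{1}{4V_u(K\rho)}\geq\frac{1}{4C_dK^\beta V_u(\rho)}.\]
Finally, (i) gives $t=\rho V_l(\rho/L)\geq C_d^{-1}\rho g(\rho)L^{-\beta}V_u(\rho)$. The function $r\mapsto rg(r)L(r)^{-\beta}$ is increasing and $\rho\geq h_l^{-1}(t)$, so the left-hand inequality of the theorem follows.
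\end{proof}

\section{Proof of off-diagonal heat kernel bounds}\label{offdiagsec}

The upper bound is a direct consequence of Section \ref{resolvent}.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $s_0:=h_l^{-1}(t)$, $s\leq s_0$, $\lambda:=1/h_l(s)$ and $N:=N_{12s}(x,y)$. Put $U_j:=\{z:N_{12s}(x,z)\leq j\}$, so that $U_{j+1}$ is the open $12s$-neighbourhood of $U_j$. By (\ref{u2s}), Lemma \ref{decay} applies to these sets. If $N\geq2$, then $y\in U_{N-1}^c$, and so
\[u^\lambda(x,y)=\langle\Pi_{U_{N-1}^c}u_x,u_y\rangle\leq2sq^{N-1}.\]
For $N\leq1$ the same bound follows from (\ref{u2s}). We now apply Lemma \ref{convert}, in which $m\leq2s_0$. As $8/q<9$, this yields (\ref{chainupper}).

For (\ref{plainupper}), take $s:=V_l^{-1}(432t/R)$, so that $t/h_l(s)=R/(432s)$. If $s\leq s_0$, we use (\ref{chainupper}) and $N\geq R/(12s)$. If $s>s_0$, then $R/(432s)<1$, and the bound $p_t(x,y)\leq2s_0/t$ suffices.
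\end{proof}

For the lower bound we follow the process along a path. Bounding the cost of every step by the worst possible one would not give the optimal exponent. Instead, we use Lemma \ref{foster} to show that $u(z,z)$ can be small on only a short part of the path.

By \cite{KajMur}, Proposition A.1 and its proof, $(CC)$ implies that there is a geodesic metric lying between $R$ and $C_0R$. Thus any $x\neq y$ are joined by a path $\gamma:[0,\ell]\to X$ with
\begin{equation}\label{geodesic}
\ell\leq C_0R(x,y),\qquad C_0^{-1}|a-b|\leq R(\gamma_a,\gamma_b)\leq|a-b|.
\end{equation}

\begin{lem}\label{path}
If $\gamma$ is such a path and $\Gamma$ is its image, then for every $\lambda>0$,
\[E^xe^{-\lambda\sigma_y}\geq\exp\left(-8C_0\sqrt{R(x,y)\Cp_\lambda(\Gamma)}\right).\]
\end{lem}
\begin{proof}
By (\ref{Rnu}), we have $0\leq u(w,w)-u(z,w)\leq R(z,w)$. Hence the positive function $z\mapsto u(z,z)$ is continuous and, by (\ref{hitting}),
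\begin{equation}\label{step}
E^ze^{-\lambda\sigma_w}=\frac{u(z,w)}{u(w,w)}\geq1-\frac{R(z,w)}{u(w,w)}.
\end{equation}
The strong Markov property gives $E^xe^{-\lambda\sigma_y}\geq E^xe^{-\lambda\sigma_z}E^ze^{-\lambda\sigma_y}$. Using this along the points $\gamma_{i\ell/n}$ and letting $n\to\infty$, we find that
\begin{equation}\label{integral}
E^xe^{-\lambda\sigma_y}\geq\exp\left(-\int_0^\ell\frac{da}{u(\gamma_a,\gamma_a)}\right).
\end{equation}

Let $J_\varepsilon:=\{a\in[0,\ell]:u(\gamma_a,\gamma_a)\leq\varepsilon\}$. If this set is non-empty, choose a maximal $4C_0\varepsilon$-separated subset of it, and let $S$ be the image of that subset under $\gamma$. Distinct points $z,w\in S$ satisfy $R_\nu(z,w)\leq2\varepsilon\leq R(z,w)/2$. Lemma \ref{foster} therefore gives $|S|\leq|S|/2+\varepsilon\Cp(S)$. It follows that the Lebesgue measure of $J_\varepsilon$ is at most $8C_0\varepsilon|S|\leq16C_0\varepsilon^2\Cp(\Gamma)$. So the integral in (\ref{integral}) is at most
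\[\int_0^\infty\min\left\{\ell,\frac{16C_0\Cp(\Gamma)}{\tau^2}\right\}d\tau=8\sqrt{C_0\ell\Cp(\Gamma)},\]
and the result follows from (\ref{geodesic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By the strong Markov property, the continuity of the heat kernel and the monotonicity of $p_t(y,y)$ in $t$,
\begin{equation}\label{firsthit}
p_t(x,y)\geq E^x\left[p_{t-\sigma_y}(y,y);\sigma_y<t\right]\geq P^x(\sigma_y<t)p_t(y,y).
\end{equation}
We shall also use that $P^x(\sigma_y<t)\geq E^xe^{-\lambda\sigma_y}-e^{-\lambda t}$ for every $\lambda>0$.

If $u^{1/t}(y,y)\geq2R$, then (\ref{step}) gives $P^x(\sigma_y<t)\geq1/2-1/e$, and the result follows from Theorem \ref{ondiag}. So assume that $u^{1/t}(y,y)<2R$. Let $s$ be as in (\ref{Phi}), and set
\[s_0:=h_l^{-1}(t),\qquad s_1:=s\wedge s_0,\qquad W:=W(R,s_1),\qquad\Phi_1:=\frac{t}{h_l(s_1)}=1\vee\Phi(R,t).\]
Then $RW\leq t\Phi_1$. We bound the two factors on the right of (\ref{firsthit}) in turn.

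Let $\lambda:=1/h_l(s_1)=\Phi_1/t$. For $\rho\geq s_1$, the path $\gamma$ splits into at most $1+C_0R/\rho$ arcs, each contained in a set $B(z,\rho)$. By Lemma \ref{capacity}, each arc has capacity at most $20\lambda V_u(14\rho)$. Using (\ref{ratio}) and optimising over $\rho$, we get $\Cp_\lambda(\Gamma)\leq c_1\lambda W$. Hence, for $K\geq1$,
\[R\Cp_{K\lambda}(\Gamma)\leq KR\Cp_\lambda(\Gamma)\leq c_1K\Phi_1^2.\]
Lemma \ref{path}, with parameter $K\lambda$ for a large enough constant $K$, now gives
\begin{equation}\label{hitlower}
P^x(\sigma_y<t)\geq e^{-c_2\sqrt K\Phi_1}-e^{-K\Phi_1}\geq e^{-K\Phi_1}.
\end{equation}

Next, we claim that $V(y,\Lambda s_0)\leq C_d\Lambda^\beta\Phi_1W$ for all $\Lambda\geq1$. Let $\rho\geq s_1$. If $\rho\geq\Lambda s_0$, then $V(y,\Lambda s_0)\leq V_u(\rho)$. Otherwise, by (\ref{ratio}),
\[V(y,\Lambda s_0)\leq V_u(\rho)\frac{V_l(\Lambda s_0)}{V_l(s_1)}\leq C_d\Lambda^\beta\Phi_1V_u(\rho).\]
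Taking the infimum over $\rho$ proves the claim. Apply Proposition \ref{exit} at $y$, with $s_0$ and $V_l(s_0)$ in the roles of $s$ and $v$. Since $u^{1/t}(y,y)W/t\leq2\Phi_1$, we obtain
\[P^y(T_{B(y,\Lambda s_0)}\leq t)\leq c_3\Phi_1(\Lambda+13)^{\beta/2}e^{-\Lambda/108}.\]
This is at most $1/2$ when $\Lambda=c_4\Phi_1$ and $c_4$ is large enough. By (\ref{cs}) and (\ref{ratio}), it follows that $p_t(y,y)\geq c_5\Phi_1^{-\beta}/V_u(s_0)$. Combining this with (\ref{firsthit}) and (\ref{hitlower}) gives $p_t(x,y)\geq c_6e^{-c_7\Phi(R,t)}/V_u(s_0)$, as required.
\end{proof}

\section{Extremal dendrites}\label{extremal}

Throughout this section we assume (i)--(iv). The examples are assembled from blocks of Vicsek type, each having uniform volume growth $V_l$.

\begin{lem}\label{block}
For each $\ell\in(0,1]$ there is a dendrite $D_\ell$ of mass $V_l(\ell)$ and diameter at most $3\ell$, on which $V(z,r)\asymp V_l(r\wedge\ell)$ for all $z$ and $r>0$. It contains a segment of length $\ell$, its \emph{spine}, whose ends are leaves of $D_\ell$.
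\end{lem}
\begin{proof}
Let $n_k$ be the largest power of two not exceeding $V_l(\ell)/V_l(2^{-k}\ell)$. By (i) and (iii), $m_k:=n_k/n_{k-1}$ is an integer between $2$ and $2^{\beta+1}C_d$. Start with one edge of length $\ell$. At stage $k\geq1$, bisect every edge and attach $m_k-2$ new edges of length $2^{-k}\ell$ at its midpoint. There are then $n_k$ edges. Let $D_\ell$ be the completion of the union of these trees.

Call the closure of the set descended from an edge of stage $k$ a $k$-cell. It lies within distance $2^{-k}\ell$ of that edge, and so has diameter at most $3\cdot2^{-k}\ell$. Give each $k$-cell the mass $V_l(\ell)/n_k\asymp V_l(2^{-k}\ell)$. Distinct $k$-cells meet only at the ends of their edges, and vertex degrees are bounded. So a ball of radius $2^{-k}\ell$ meets a bounded number of $k$-cells, while a ball of radius $4\cdot2^{-k}\ell$ contains one. The volume bounds follow from (i).
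\end{proof}

We identify the spine of $D_1$ with $[0,1]$. When dendrites are glued at points, the result carries the path metric and the sum of the measures. We will use the fact that the intersection of a ball with a closed subtree is contained in a ball of the same radius centred in that subtree.

In the first example, binary branching creates a drift away from a root. The volume bounds allow the branching to continue for of order $L$ generations, and this accounts for the logarithm in $\psi$.

\begin{proof}[Proof of Theorem \ref{onsharp}]
For $\rho\in(0,1]$, put
\[s:=\rho/L(\rho),\qquad k:=\left\lceil\log_2\frac{2V_u(\rho)}{V_l(s)}\right\rceil.\]
We have $1\leq g(\rho)V_u(\rho)/V_l(s)\leq C_dL(\rho)^\beta$, and therefore
\begin{equation}\label{kprops}
L(\rho)\leq k\leq c_1L(\rho),\qquad2^kV_l(s)\asymp V_u(\rho),\qquad kh_l(s)\leq c_1\psi(\rho).
\end{equation}
Take the rooted binary tree of depth $k$, and replace each edge by a copy of $D_s$ with that edge as its spine, all copies being oriented in the same way. Call the result $G_\rho$, its root $o$, and the set of its $2^k$ vertices of depth $k$, $Z$. Its diameter is at most $c_2\rho$. To form $X$, for each $\rho=2^{-n}$, $n\geq1$, glue one point of $Z\subseteq G_\rho$ to the point $\rho$ on the spine of $D_1$.

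\emph{Volume bounds.} Consider first a ball of radius $r\leq\rho$ in $G_\rho$ alone. If $r\leq10s$, its mass is comparable to $V_l(r)$. Otherwise, write $r=js$, where $10<j\leq k$. The ball contains a complete binary subtree of depth $\lfloor j/10\rfloor$, together with its blocks. By (i), its mass is therefore at least $2^{\lfloor j/10\rfloor}V_l(s)\geq c_3V_l(r)$. On the other hand, the ball meets at most $c_42^j$ blocks. By (\ref{kprops}) and (\ref{ratio}), its mass is at most
\[c_52^{j-k}V_u(\rho)\leq c_5C_d2^{j-k}(k/j)^\beta V_u(r)\leq c_6V_u(r),\]
where we used $k/j\leq1+k-j$.

Now consider a ball of radius $r$ in $X$. The contribution of $D_1$ to its mass is at most $c_7V_l(r)$, and that of each $G_\rho$ is at most $c_7V_u(r\wedge\rho)$. The ball meets at most three of the sets $G_\rho$ with $\rho>r$. By (iv), those with $\rho\leq r$ have total mass at most $c_8V_u(r)$. This proves the upper volume bound. The lower bound is clear for centres in $D_1$, as $R_X$ is bounded by a constant. For a centre in $G_\rho$, it follows from the previous paragraph and (i) if $r\leq2c_2\rho$. If $r>2c_2\rho$, the ball contains a ball of radius $r/2$ centred in $D_1$. So $X$ is admissible, with lower volume function $c_9V_l$, say, where $c_9\leq1$.

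\emph{Time to reach $Z$.} Fix $\rho=2^{-n}$, start the process at the root $o$ of $G_\rho$, and let $T:=\sigma_Z$. From a vertex of depth less than $k$, let $\tau$ be the time taken to reach a neighbouring vertex of the binary tree, and let $\Delta=\pm1$ be the change in depth. The neighbours are all at distance $s$, so they are equally likely to be reached first. Hence $\Delta=1$ with probability at least $2/3$, and $E2^{-\Delta/2}\leq2\sqrt2/3<1$.

The time $\tau$ is the exit time from an open set of mass at most $3V_l(s)$, each point of which is within distance $3s$ of the complement. The Green function of this set is thus at most $3s$, and the mean exit time from any starting point is at most $9h_l(s)$. By Khas'minskii's lemma, $Ee^{\theta\tau/h_l(s)}\leq(1-9\theta)^{-1}$ for $0<\theta<1/9$. For a small absolute constant $\theta$, we obtain
\[E\left[e^{\theta\tau/h_l(s)}2^{-\Delta/2}\right]\leq\frac{2\sqrt2}{3}+\sqrt2\,\frac{9\theta}{1-9\theta}\leq1.\]
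The product of these factors over successive steps is a supermartingale, and stopping it at $T$ gives $E^oe^{\theta T/h_l(s)}\leq2^{k/2}$. By (\ref{kprops}), there is therefore a constant $c_{10}\geq2$ such that
\begin{equation}\label{Ttail}
P^o(T>t/2)\leq2^{-k},\qquad\forall t\geq c_{10}\psi(\rho).
\end{equation}

\emph{Heat kernel bound.} Put $\tau_0:=c_9h_l(s/216)$. By (\ref{chainupper}), applied with the volume function $c_9V_l$ and the scale $s/216$,
\[p_{\tau_0}(z,y)\leq\frac{c_{11}}{V_l(s)}e^{-R(z,y)/s},\qquad\forall z,y\in X.\]
For each integer $j\geq1$, at most $2^j$ points of $Z$ are at distance less than $js$ from $y$. As $2<e$, it follows that
\begin{equation}\label{sumZ}
\sup_{z,y}p_{t'}(z,y)\leq\frac{c_{12}}{V_l(s)},\qquad\sup_y\sum_{z\in Z}p_{t'}(z,y)\leq\frac{c_{12}}{V_l(s)}
\end{equation}
for $t'=\tau_0$. The semigroup is a contraction in the supremum norm, so the same holds for all $t'\geq\tau_0$.

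Let $t\geq c_{10}\psi(\rho)$, so that $t/2\geq\tau_0$. By symmetry, $X_T$ is uniform on $Z$ and independent of $T$. The strong Markov property at $T\wedge(t/2)$, together with (\ref{Ttail}) and (\ref{sumZ}), gives for every $y\in X$
\begin{align*}
p_t(o,y)&=E^o\left[p_{t/2}(X_{t/2},y);T>t/2\right]+E^o\left[p_{t-T}(X_T,y);T\leq t/2\right]\\
&\leq\frac{2c_{12}}{2^kV_l(s)}\leq\frac{c_{13}}{V_u(\rho)}.
\end{align*}
Given $t<\psi(1)$, choose the largest $\rho=2^{-n}$ with $c_{10}\psi(\rho)\leq t$. Then $t<c_{10}\psi(2\rho)\leq\psi(2c_{10}\rho)$, so $\rho\leq\psi^{-1}(t)\leq2c_{10}\rho$. An application of (\ref{ratio}) completes the proof.
\end{proof}

The range of times obtained here is $t<\psi(1)$. Accordingly, the upper limits on $t$ in Theorems \ref{onsharp} and \ref{offsharp} are exceptions to our convention on constants, in that they also depend on $V_l(1)$ and $V_u(1)$.

The remaining example is a comb, with as many teeth between $x$ and $y$ as the volume bounds permit.

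\begin{proof}[Proof of Theorem \ref{offsharp}]
(a) We take $X=D_1$. This space has uniform volume growth, so the bound is essentially that of \cite{Kumagai}. It also follows from Theorem \ref{lower}, applied with both volume functions equal to constant multiples of $V_l$. Indeed, by (iii), the scale $s:=\varepsilon\min\{h_l^{-1}(t),V_l^{-1}(t/R)\}$ satisfies $R(R+s)V_l(s)^2\leq2\varepsilon^2t^2$ for $\varepsilon\leq1$. Taking $\varepsilon$ to be a small constant shows that the exponent in Theorem \ref{lower} is at most $c_1(1+R/V_l^{-1}(t/R))$. Both prefactors are comparable to $h_l^{-1}(t)/t$, and $V_l^{-1}(432t/R)\leq432V_l^{-1}(t/R)$ by (iii).

(b) Let $t<\psi(1)$ and $s_0:=h_l^{-1}(t)\leq1$. Let $s$ be as in (\ref{Phi}), and write $\Phi:=\Phi(R,t)$ and $W:=W(R,s)$, so that $RW=t\Phi$. In the dendrite of Theorem \ref{onsharp}, every point has another at distance $R$ from it. So that dendrite achieves the first term of the minimum. If $\Phi<1$, this term is comparable to the minimum, by (iv). It remains to achieve the second term when $\Phi\geq1$, that is, when $s\leq s_0$.

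By (iii), $W\geq(1+R/s)V_l(s)$. Put $M:=\lceil W/V_l(s)\rceil$ and $d:=R/M$. Then
\begin{equation}\label{Mprops}
M\leq\frac{2W}{V_l(s)},\qquad d\leq s,\qquad\frac sM\leq\frac{h_l(s)}{W}=\frac{R}{\Phi^2}.
\end{equation}
At each of the points $a_j:=jd$, $0\leq j\leq M$, on the spine of $D_1$, attach a copy of $D_s$, which we call a tooth. Let $x:=a_0$ and $y:=a_M$.

\emph{Volume bounds.} The lower bound is checked as in the previous proof. The number of teeth that meet a ball of radius $r$ is at most
\[1+M\min\left\{1,\frac{2r}{R}\right\}\leq1+\frac{6W}{(1+R/r)V_l(s)}.\]
If $r\geq s$, then $W\leq(1+R/r)V_u(r)$, so these teeth have total mass at most $7V_u(r)$. If $r<s$, then $W\leq(1+R/r)V_u(s)$, so there are at most $7/g(s)\leq7/g(r)$ of them, and each contributes at most $c_2V_l(r)$. Hence the comb is admissible.

\emph{Resolvent bounds.} Let $\eta\in(0,1]$ and $\lambda:=\eta/h_l(s)=\eta\Phi/t$. By the argument for (\ref{udiag}), the tooth at $a_j$ contributes to $\|f\|^2$ at least
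\[\frac{f(a_j)^2}{3s+s/\eta}\geq\frac{\eta f(a_j)^2}{4s}.\]
Also, both $|f(x)|$ and $|f(y)|$ are at most $(R\cE_{D_1}(f,f))^{1/2}+\min_j|f(a_j)|$, where $\cE_{D_1}$ is the energy on $D_1$. By Cauchy--Schwarz and (\ref{Mprops}),
\begin{equation}\label{combdiag}
u^\lambda(x,x)\vee u^\lambda(y,y)\leq R+\frac{4s}{\eta M}\leq R+\frac{4R}{\eta\Phi^2}.
\end{equation}

Consider $Q_S$ for $S=\{a_0,\dots,a_M\}$. It is the sum of the corresponding form for $D_1$ and the contributions of the teeth, so $\kappa^S_{a_j}\geq\eta/(4s)$. By (\ref{compare}), its conductances are at most $1/d$ between consecutive points, and vanish otherwise. The matrix of $Q_S$ maps the vector $\phi_j:=u^\lambda(a_j,y)$ to $1_{\{y\}}$. Summing the rows $0,\dots,j$ of this equation, we find that for $j<M$,
\[\phi_{j+1}-\phi_j\geq\omega^2\sum_{i\leq j}\phi_i,\qquad\mbox{where }\omega^2:=\frac{\eta d}{4s}\leq\frac14.\]
So $\phi$ is non-decreasing, and $\phi_{j+n}\geq(1+\omega^2n^2/2)\phi_j$ whenever $j+n\leq M$. For $n=\lceil2/\omega\rceil\leq3/\omega$, this factor is at least $3$. Since $\omega M\geq\sqrt\eta\,\Phi/2$ by (\ref{Mprops}), we conclude that
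\[u^\lambda(x,y)\leq3e^{-\sqrt\eta\,\Phi/6}u^\lambda(y,y)\leq\frac{15R}{\eta}e^{-\sqrt\eta\,\Phi/6}.\]

\emph{Heat kernel bound.} Taking $\eta=1/\Phi$ in (\ref{combdiag}) shows that the quantity $m$ in Lemma \ref{convert} is at most $5R$. Now fix $\eta=24^{-2}$. That lemma gives
\[p_t(x,y)\leq c_3\frac Rt\exp\left(\eta\Phi-\frac{\sqrt\eta\,\Phi}{12}\right)=c_3\frac{\Phi}{W}e^{-\Phi/576}.\]
By (iv) and (\ref{ratio}), we have $W\geq V_u(s)/C_a\geq V_u(s_0)/(C_a\Phi)$. Hence $p_t(x,y)\leq c_4e^{-c_5\Phi}/V_u(s_0)$, which completes the proof.
\end{proof}

\section{Examples}\label{examples}

We finish by evaluating the bounds for the two types of correction treated in \cite{Croydon}, Section 9. The volume functions are specified for small $r$, and all statements concern small $t$.

\subsection{Polynomial corrections}

Let $V_l(r)\asymp r^{\alpha+\delta}$ and $V_u(r)\asymp r^{\alpha-\delta}$, where $0<\delta<\alpha$ and $\alpha+\delta\geq1$. In contrast with \cite{Croydon}, $\delta$ need not be small. Here $L(r)\asymp\ln r^{-1}$, and Theorem \ref{ondiag} gives
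\[c_1t^{-\frac{\alpha-\delta}{1+\alpha+\delta}}(\ln t^{-1})^{-\frac{\alpha^2-\delta^2}{1+\alpha+\delta}}\leq p_t(x,x)\leq c_2t^{-\frac{\alpha+\delta}{1+\alpha+\delta}}.\]
By Theorems \ref{onsharp} and \ref{offsharp}(a), both sides are optimal, including the power of the logarithm. In this section constants may depend on all the parameters of the volume functions.

\subsection{Logarithmic corrections}

Let $V_l(r)\asymp r^\alpha(\ln r^{-1})^{-a_1}$ and $V_u(r)\asymp r^\alpha(\ln r^{-1})^{a_2}$, where $\alpha\geq1$, $a_1,a_2\geq0$ and $a_0:=a_1+a_2>0$. Now $L(r)\asymp\ln\ln r^{-1}$, and the optimal on-diagonal lower bound is
\begin{equation}\label{logbound}
p_t(x,x)\geq c_1t^{-\frac{\alpha}{\alpha+1}}(\ln t^{-1})^{-\frac{\alpha a_0+a_2}{\alpha+1}}(\ln\ln t^{-1})^{-\frac{\alpha^2}{\alpha+1}}.
\end{equation}
In \cite{Croydon}, Section 9.2, the term $\alpha a_0$ is multiplied by $(2\alpha+3)(\alpha+2)$. For instance, when $\alpha=2$ and $a_1=a_2=1$, the power of the logarithm improves from $-113/3$ to $-5/3$.

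Without its last factor, (\ref{logbound}) is the bound for random recursive gaskets that is quoted from \cite{Hambly} in \cite{Croydon}, Section 9.3. So that bound holds for every space with the same volume growth, up to an iterated logarithm, and Theorem \ref{onsharp} shows that the iterated logarithm cannot be removed in general. In particular, the case $a_1=0$ shows that (\ref{old}) can fail for $\theta_1=1$.

Finally, suppose that $\alpha>1$, fix $R=R(x,y)>0$, and let $t\to0$. Theorems \ref{upper} and \ref{lower} give
\[c_2(\ln t^{-1})^{-\frac{a_1}{\alpha}}\leq\frac{-\ln p_t(x,y)}{(R^{1+\alpha}/t)^{1/\alpha}}\leq c_3(\ln t^{-1})^{\frac{(\alpha-1)a_1+(\alpha+1)a_2}{2\alpha}},\]
where the right-hand inequality assumes $(CC)$. The corresponding powers in \cite{Croydon} are $-a_0\theta_3$ and $a_0\theta_2$, with $\theta_3>(3+2\alpha)(1+2/\alpha)$ and $\theta_2>(3+2\alpha)(2+\alpha)(1+\alpha)/\alpha$. The powers above are optimal in the sense of Theorem \ref{offsharp}.

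\begin{thebibliography}{99}

\bibitem{AB} S. Andres and M.T. Barlow, \emph{Energy inequalities for cutoff functions and some applications}, J. Reine Angew. Math. \textbf{699} (2015), 183--215.

\bibitem{ACK} S. Andres, D.A. Croydon and T. Kumagai, \emph{Heat kernel fluctuations for stochastic processes on fractals and random media}, arXiv:2310.11107.

\bibitem{BB} M.T. Barlow and R.F. Bass, \emph{Stability of parabolic Harnack inequalities}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1501--1533.

\bibitem{CG} T. Coulhon and A. Grigor'yan, \emph{On-diagonal lower bounds for heat kernels and Markov chains}, Duke Math. J. \textbf{89} (1997), 133--199.

\bibitem{Croydon} D.A. Croydon, \emph{Heat kernel fluctuations for a resistance form with non-uniform volume growth}, Proc. Lond. Math. Soc. (3) \textbf{94} (2007), 672--694; arXiv:1210.5860.

\bibitem{CHK} D.A. Croydon, B.M. Hambly and T. Kumagai, \emph{Heat kernel estimates for FIN processes associated with resistance forms}, arXiv:1711.09506.

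\bibitem{EB} S. Eriksson-Bique, \emph{On the resistance conjecture}, arXiv:2602.05477.

\bibitem{FHK} Z. Fan, L.-J. Huang and T. Kumagai, \emph{Fluctuations of heat kernels and exit times on random graphs and application to the critical long-range percolation}, arXiv:2611.09427.

\bibitem{Foster} R.M. Foster, \emph{The average impedance of an electrical network}, Reissner Anniversary Volume, J.W. Edwards, Ann Arbor, 1949, 333--340.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, second edition, de Gruyter, Berlin, 2011.

\bibitem{GT} A. Grigor'yan and A. Telcs, \emph{Two-sided estimates of heat kernels on metric measure spaces}, Ann. Probab. \textbf{40} (2012), 1212--1284.

\bibitem{Hambly} B.M. Hambly, \emph{Brownian motion on a random recursive Sierpinski gasket}, Ann. Probab. \textbf{25} (1997), 1059--1102.

\bibitem{HamKum} B.M. Hambly and T. Kumagai, \emph{Fluctuation of the transition density for Brownian motion on random recursive Sierpinski gaskets}, Stochastic Process. Appl. \textbf{92} (2001), 61--85.

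\bibitem{KajMur} N. Kajino and M. Murugan, \emph{On singularity of energy measures for symmetric diffusions with full off-diagonal heat kernel estimates}, Ann. Probab. \textbf{48} (2020), 2920--2951.

\bibitem{Kigamidendrite} J. Kigami, \emph{Harmonic calculus on limits of networks and its application to dendrites}, J. Funct. Anal. \textbf{128} (1995), 48--86.

\bibitem{Kigami} J. Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no. 1015.

\bibitem{Kumagai} T. Kumagai, \emph{Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 793--818.

\bibitem{KM} T. Kumagai and J. Misumi, \emph{Heat kernel estimates for strongly recurrent random walk on random media}, J. Theoret. Probab. \textbf{21} (2008), 910--935.

\end{thebibliography}

\end{document}
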